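\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1}\quad}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\title{\bf\boldmath Negative pointwise regularity:\\ which maps are $p$-exponents?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-exponent measures the pointwise regularity of functions that are only locally in $L^p$, and it can be negative. The maps that occur as H\"older exponents have been known since the 1990s. The same problem for $p$-exponents with negative values has remained open, and is solved here. First, a map is shown to be the $p$-exponent of a function, at every point of $\RR^d$, if and only if its superlevel sets are $F_\sigma$ and its negative sublevel sets satisfy a covering condition that refines Hausdorff nullity. Second, this criterion is used to prove that negative regularity is rigid: if singularities of negative order are dense, then every exponent between that order and $0$ occurs. The classical Hausdorff dimension bound is therefore not sufficient, and no criterion in terms of the multifractal spectrum and the topology of the level sets exists. The method also characterizes the H\"older exponents and $p$-exponents of functions in the Sobolev spaces $W^{k,q}$, and the lower local dimensions of measures with values in $[0,d]$.
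\end{abstract}

\section{Introduction}

\noindent{\bf Context: prescription of pointwise regularity.}\quad
Multifractal analysis studies a function through the map that assigns a regularity exponent to each point. A basic question is what this map can look like. For the H\"older exponent, the answer is due to Jaffard \cite{Jaf95}, Andersson \cite{And97}, and Daoudi, L\'evy V\'ehel and Meyer \cite{DLM98}: the H\"older exponents of continuous functions are exactly the lower limits of sequences of nonnegative continuous functions. Ayache and Jaffard \cite{AJ10} showed that discontinuous functions give nothing more. The constraint is purely topological, and the values of the exponent can be rearranged by any increasing homeomorphism of $[0,+\infty]$.

\head{Limitation: negative regularity.}
Many signals are not well modeled by locally bounded functions. To analyze them, Jaffard, Melot, Leonarduzzi, Wendt, Abry, Roux and Torres \cite{Part1} proposed the $p$-exponent $h_p(x)$, which goes back to Calder\'on and Zygmund \cite{CZ61} and takes values down to $-d/p$. They determined the possible maps $p\mapsto h_p(x)$ at one fixed point, and left the dependence on $x$ open. Even for one fixed $p$, the description of the maps $x\mapsto h_p(x)$ with negative values is listed as an open problem in \cite{Review}.

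Negative values bring in a metric constraint, namely the classical bound
\begin{equation}\label{eq:dim}
\dim_H\{x:h_p(x)\le h\}\le d+ph,\qquad -d/p\le h<0
\end{equation}
(see \cite{JM05} for bounds of this kind). It is natural to guess that the topological constraint and \eqref{eq:dim} are the only ones. This guess turns out to be false.

A parallel problem is to describe the lower local dimensions of measures \cite[Section 2]{Seuret}. In that setting, Buczolich and Seuret \cite{BS14} discovered a Darboux phenomenon: the spectrum of a non-atomic homogeneously multifractal measure on $[0,1]$ has no gap below $1$. They asked for results in higher dimensions.

\head{Goals, contributions and outline.}
Section~\ref{sec:char} gives a necessary and sufficient condition for a map to be a $p$-exponent (Theorem~\ref{th:main}). No regularity of the map is assumed and no exceptional set is allowed. The condition reduces to \eqref{eq:dim} for pointwise limits of continuous functions, but not in general.

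Section~\ref{sec:ivt} derives from it an intermediate value theorem for negative exponents, valid in every dimension and on every sufficiently thick closed set (Theorem~\ref{th:ivt}). It determines the negative part of the support of the spectrum of homogeneous functions. A family of examples is then classified completely, and shows that dimensions alone cannot give a criterion.

Section~\ref{sec:sob} extends the characterization to Sobolev spaces, H\"older exponents included (Theorem~\ref{th:sob}), and to local dimensions of measures not exceeding $d$ (Theorem~\ref{th:meas}). The longer proofs are in the appendices. They use only standard covering and Sobolev inequalities.

\section{Pointwise regularity exponents}\label{sec:char}

Balls are open. The radius of a ball $B$ is $r_B$, and $tB$ is the concentric ball of radius $tr_B$. The Hausdorff content $\cH^a_\infty(E)$ is the infimum of $\sum r_B^a$ over the countable covers of $E$ by balls.

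\subsection{$p$-exponent regularity}

For $1\le p\le\infty$, write $\|X\|_{p,B}=(|B|^{-1}\int_B|X|^p)^{1/p}$, with the essential supremum when $p=\infty$.

\begin{defi}
A function $X\in L^p_{loc}(\RR^d)$ belongs to $T^p_\alpha(x)$ if there is a polynomial $P$ such that $\|X-P\|_{p,B(x,r)}=O(r^\alpha)$ as $r\to0$. Its $p$-exponent is
\[ h_p(x)=\sup\{\alpha: X\in T^p_\alpha(x)\}. \]
\end{defi}

The terms of degree at least $\alpha$ in the expansion of $P$ at $x$ can be dropped, so this agrees with the definition in \cite{Part1}. In particular, $P=0$ can be used when $\alpha\le0$. The exponent is nonincreasing in $p$, and $h_\infty$ is the H\"older exponent.

\subsection{Sparse covers and negligible sets}

Fix $1\le p<\infty$, a map $H:\RR^d\to[-d/p,+\infty]$, and $h\in(-d/p,0)$. To a countable family $\cB$ of balls, attach the quantity
\begin{equation}\label{eq:L}
L_h(x,r)=\Big(\frac1{r^d}\sum_{B\in\cB,\ B\subset B(x,r)}r_B^{\,d+ph}\Big)^{1/p}.
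\end{equation}
It plays the role of the $p$-leader of a function with one coefficient of size $r_B^h$ on each ball.

\begin{defi}\label{def:negl}
The family $\cB$ is \emph{sparse} at $x$ if $L_h(x,r)=O(r^\alpha)$ as $r\to0$, for every $\alpha<H(x)$. A set $E$ is \emph{$h$-negligible} (for $H$) if, for every $\ep>0$, it is covered by a countable family $\cB$ of balls such that
\begin{equation}\label{eq:small}
\sum_{B\in\cB}r_B^{\,d+ph}<\ep
\end{equation}
and such that $\cB$ is sparse at every point that it does not cover.
\end{defi}

Without the last requirement, this says that $E$ has zero Hausdorff measure in dimension $d+ph$. A subset of a negligible set is negligible. A finite family is sparse everywhere, so a \emph{compact} set of zero $(d+ph)$-dimensional measure is $h$-negligible whatever $H$ is.

\subsection{Characterization of $p$-exponents}

The topological constraint takes the form
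\begin{equation}\tag{F}\label{eq:F}
\{H>h\}\ \mbox{ is a countable union of closed sets, for every } h\in\RR .
\end{equation}
This is classically equivalent to $H$ being a lower limit of continuous functions. Only the form \eqref{eq:F} is used below.

\begin{Theo}\label{th:main}
Let $1\le p<\infty$ and $H:\RR^d\to[-d/p,+\infty]$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $X\in L^p_{loc}(\RR^d)$ such that $h_p(x)=H(x)$ for every $x\in\RR^d$.
\item[(b)] \eqref{eq:F} holds and, for each $h\in(-d/p,0)$, every bounded subset of $\{H<h\}$ is $h$-negligible.
\item[(c)] \eqref{eq:F} holds and, for each $h\in(-d/p,0)$, the set $\{H<h\}$ is a countable union of $h$-negligible sets.
\end{enumerate}
When they hold, $X$ can be chosen nonnegative, in $L^p(\RR^d)$, and with $h_{p'}=H$ everywhere for all $p'\in[1,p]$.
\end{Theo}

Theorem~\ref{th:main} is the case $k=0$, $q=p$ of Theorem~\ref{th:sob}, which is proved in Appendices~\ref{app:nec} and~\ref{app:suf}. It is close in spirit to Deny's description of the sets on which a potential is infinite \cite{Deny}. A few comments are in order.

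First, the covering condition is empty when $H\ge0$. Nonnegative $p$-exponents thus form the same class as H\"older exponents.

Second, the condition is checked one level at a time, and involves only $H$. The construction makes these unrelated covers work together at every point.

Third, the condition depends only on $pH$. Hence $H$ is a $p$-exponent if and only if $pH$ is a $1$-exponent.

Finally, the last assertion solves the two-variable problem of \cite{Part1} for maps that do not depend on $p$ on an interval $[1,p_0]$, $p_0<\infty$. It also shows that the map $x\mapsto h_p(x)$ for a single $p$ never reveals that the exponents for smaller $p$ are different.

\begin{coro}\label{cor:dim}
Let $H:\RR^d\to[-d/p,+\infty]$ satisfy \eqref{eq:F}.
\begin{enumerate}
\item If $H$ is a pointwise limit of continuous functions, then it is a $p$-exponent if and only if $\dim_H\{H\le h\}\le d+ph$ for all $h\in[-d/p,0)$.
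\item If the packing dimension of $\{H\le h\}$ is at most $d+ph$ for all $h\in[-d/p,0)$, then $H$ is a $p$-exponent.
\end{enumerate}
\end{coro}

\pf The Hausdorff bound is necessary by (b). For sufficiency, write $\{H<h\}$ as the union of the sets $\{H<h'\}$ with $h'<h$ rational. In case 1, each of these is $\sigma$-compact and has dimension less than $d+ph$. In case 2, each is covered by countably many compact sets of upper box dimension less than $d+ph$. Such compact sets are $h$-negligible, so (c) holds. \qed

\section{Rigidity of negative regularity}\label{sec:ivt}

\subsection{An intermediate value theorem}

\begin{Theo}\label{th:ivt}
Let $1\le p<\infty$, $X\in L^p_{loc}(\RR^d)$, $-d/p<h<0$ and $h\le h'<\infty$. Let $K$ be a closed set for which there are $c,r_0>0$ with
\begin{equation}\label{eq:thick}
\cH^{d+ph}_\infty\big(K\cap B(y,r)\big)\ge c\,r^{d+ph'}\qquad(y\in K,\ 0<r\le r_0).
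\end{equation}
Let $\Omega$ be a ball that meets $K$. If $\{h_p<h\}\cap K$ is dense in $K\cap\Omega$, then some $x\in K\cap\Omega$ satisfies $h\le h_p(x)\le h'$.

In particular, if $\{h_p<h\}$ is dense in a ball, then every value in $[h,0)$ is taken by $h_p$ on a dense subset of that ball.
\end{Theo}

The proof is in Appendix~\ref{app:ivt}. The last assertion is the case $K=\RR^d$, $h'=h$. One can also take $h'=h$ when $K$ is Ahlfors regular of dimension at least $d+ph$. For example, the intermediate value property holds along every straight line for the exponents with $d+ph\le1$.

\head{Homogeneous functions.}
For a ball $\Omega$, define the local uniform exponent
\[ h_p^{\min}(\Omega)=\liminf_{r\to0}\frac{\log\sup_{y\in\Omega}\|X\|_{p,B(y,r)}}{\log r}. \]
This quantity is accessible by a log-log regression.

\begin{coro}\label{cor:hom}
Suppose that $h_p^{\min}(\Omega)$ has the same value $h_0<0$ for all balls $\Omega$. Then, in every ball, the set of negative values of $h_p$ is exactly $[h_0,0)$.
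\end{coro}

\pf Taking $P=0$ gives $h_p\ge h_0$ everywhere. The set of $x$ such that $\|X\|_{p,B(x,r)}>r^{h_0+1/n}$ for some $r<1/n$ is open and dense. By Baire's theorem, the intersection of these sets is dense. Since $h_0<0$, we have $h_p=h_0$ on it. Theorem~\ref{th:ivt} supplies the other values. \qed

So a homogeneous function with negative regularity always has a full interval of exponents. For nonnegative exponents, Theorem~\ref{th:main} shows that there is no such restriction.

\subsection{Reference examples}

\subsubsection{Example 1: Two values}

Let $G$ be a dense $G_\delta$ set of Hausdorff dimension $0$, such as the set of Liouville numbers when $d=1$. Let $H=h_0\in(-d/p,0)$ on $G$, and $H=0$ elsewhere. This map satisfies \eqref{eq:F} and the bound \eqref{eq:dim}. By Theorem~\ref{th:ivt}, it is not a $p$-exponent. The translated map $H-h_0$ is one.

\subsubsection{Example 2: Dense comb}

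The absence of gaps is not sufficient either. Take $d=1$, $\delta_n=2^{-(2n)!}$ and $\rho_n=2^{-(2n+1)!}$, and define
\[ \theta(x)=\min\Big(1,\ \limsup_{n\to\infty}\frac{\log\dist(x,\delta_n\ZZ)}{\log\rho_n}\Big)\in[0,1], \]
where the quotient is $+\infty$ if the distance vanishes. The set $\{\theta>0\}$ has Hausdorff dimension $0$, and each set $\{\theta<t\}$ is $F_\sigma$. Let $\psi:[0,1]\to(0,1]$ be continuous and strictly decreasing, with $\psi(0)=1$. The map
\[ H_\psi(x)=\frac{\psi(\theta(x))-1}{p} \]
satisfies \eqref{eq:F} and the bound \eqref{eq:dim}.

\begin{prop}\label{prop:comb}
$H_\psi$ is a $p$-exponent if and only if $t\mapsto t\psi(t)$ is nondecreasing on $[0,1]$.
\end{prop}

The proof is in Appendix~\ref{app:comb}. Thus $\psi(t)=1-t/2$ gives a $p$-exponent and $\psi(t)=1-t^2/2$ does not. The two maps differ only by an increasing homeomorphism of their common range $[-1/(2p),0]$. By Theorem~\ref{th:ivt} applied to the first one, all their level sets are dense. So they have the same spectrum on every interval: $0$ on $[-1/(2p),0)$, and $1$ at $0$.

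Consequently, no criterion can be based only on the local spectra and the topology of the level sets. The first map also shows that the packing condition of Corollary~\ref{cor:dim} is not necessary, since a dense $G_\delta$ set has full packing dimension.

\section{Sobolev spaces and measures}\label{sec:sob}

\subsection{Pointwise regularity of Sobolev functions}

Let $k\ge0$ be an integer, $1\le q<\infty$ and $1\le p\le\infty$. Put
\[ h_*=k-\frac dq,\qquad a(h)=d+q(h-k). \]
Assume that
\begin{equation}\label{eq:emb}
h_*>-d/p,\qquad\mbox{or else}\qquad k=0\ \mbox{ and }\ p=q .
\end{equation}
Then $W^{k,q}_{loc}\subset L^p_{loc}$. The H\"older exponent, $p=\infty$, is covered when $k>d/q$.

For $H:\RR^d\to[h_*,+\infty]$ and $h>h_*$, define sparseness by \eqref{eq:L} as before. When $p=\infty$, let $L_h(x,r)$ be the supremum of $r_B^h$ over the same balls. Define $h$-negligible sets as in Definition~\ref{def:negl}, with \eqref{eq:small} replaced by
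\begin{equation}\label{eq:small2}
\sum_{B\in\cB}r_B^{\,a(h)}<\ep .
\end{equation}

\begin{Theo}\label{th:sob}
Assume \eqref{eq:emb}. The $p$-exponent of a function in $W^{k,q}_{loc}(\RR^d)$ is everywhere at least $h_*$. For a map $H:\RR^d\to[h_*,+\infty]$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is $X\in W^{k,q}_{loc}(\RR^d)$ such that $h_p(x)=H(x)$ for every $x\in\RR^d$.
\item[(b)] \eqref{eq:F} holds and, for each $h\in(h_*,k)$, every bounded subset of $\{H<h\}$ is $h$-negligible.
\item[(c)] \eqref{eq:F} holds and, for each $h\in(h_*,k)$, the set $\{H<h\}$ is a countable union of $h$-negligible sets.
\end{enumerate}
When they hold, $X$ can be chosen nonnegative, in $W^{k,q}(\RR^d)\cap L^p(\RR^d)$, and with $h_{p'}=H$ everywhere for all $p'\in[1,p]$.
\end{Theo}

This gives an exact form to the bound $\dim_H\{h_p\le h\}\le a(h)$, which underlies the upper estimate in the multifractal formalism \cite{Jaf97}. Corollary~\ref{cor:dim} carries over with the same proof, with $a(h)$ in place of $d+ph$ and $h\in[h_*,k)$. The dimension bound is again not sufficient, because gaps are limited even for positive H\"older exponents.

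\begin{prop}\label{prop:gap}
Let $k>d/q$, $X\in W^{k,q}_{loc}(\RR^d)$ and $h_*<h<k$. If $\{h_\infty<h\}$ is dense in a ball $\Omega$, then some $x\in\Omega$ satisfies
\[ h\le h_\infty(x)\le\frac{dh}{q(k-h)} . \]
\end{prop}

The proof is in Appendix~\ref{app:ivt}.

\subsection{Local dimensions of measures}

The lower local dimension of a Radon measure $\mu$ is
\[ h_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\in[0,+\infty]. \]

\begin{Theo}\label{th:meas}
\begin{enumerate}
\item For every Radon measure $\mu$ on $\RR^d$, the map $h_\mu-d$ is a $1$-exponent. In particular, if $0<a<d$ and $\{h_\mu<a\}$ is dense in a ball, then $h_\mu$ takes every value of $[a,d)$ on a dense subset of that ball.
\item A map $\Theta:\RR^d\to[0,d]$ is the lower local dimension of a probability measure if and only if $\Theta-d$ satisfies condition (c) of Theorem~\ref{th:main} with $p=1$. The measure can then be chosen absolutely continuous.
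\end{enumerate}
\end{Theo}

For non-atomic measures on $[0,1]$, the intermediate value property in part 1 is due to Buczolich and Seuret \cite{BS14}.

\medskip

\pf The sets $\{x:\mu(B(x,r))\le nr^b\mbox{ for all }r\le1/n\}$ are closed. Their union over $n$ and over rational $b>a$ is $\{h_\mu>a\}$, which gives \eqref{eq:F}.

Let $0<a<d$, let $E\subset\{h_\mu<a\}$ be bounded, and let $M\ge1$. Each point of $E$ is the center of a ball $B$ with $r_B\le1$ and $\mu(B)\ge Mr_B^a$. Vitali's lemma gives disjoint such balls $B_i$ with $E\subset\bigcup5B_i$. Then $\sum r_{B_i}^a\le C_E/M$. Also, for every $x$ and every $b<h_\mu(x)$,
\[ \sum_{B_i\subset B(x,r)}r_{B_i}^a\le\mu(B(x,r))=O(r^b). \]
So $h_\mu-d$ satisfies condition (b) of Theorem~\ref{th:main}. With Theorem~\ref{th:ivt}, this proves part 1 and the necessity in part 2.

Conversely, let $X\ge0$ be integrable with $h_1=\Theta-d$, and normalize $\mu=(X+e^{-|x|^2})\,dx$. As $r\to0$, $\mu(B(x,r))$ is comparable to $r^d(1+\|X\|_{1,B(x,r)})$. Hence $h_\mu=d+\min(0,h_1)=\Theta$. \qed

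\section{Conclusions and perspectives}

The maps that are $p$-exponents, for a fixed $p$, are now characterized at every point, both in $L^p$ and under Sobolev regularity. Zero is a real threshold. Above it, only a topological condition remains. Below it, each sublevel set must have small covers that keep away from the more regular points, and this forces a continuum of exponents whenever negative singularities are dense.

Two questions are not settled here. For maps $(x,p)\mapsto h_p(x)$ that do depend on $p$, Theorem~\ref{th:main} only gives a necessary condition on each slice. For measures, Theorem~\ref{th:meas} only gives a necessary condition when the local dimension exceeds $d$ at some points.

\appendix

\section{Proof of Theorem~\ref{th:sob}: necessity}\label{app:nec}

Clearly (b) implies (c). This appendix proves that $h_p\ge h_*$ and that (a) implies (b). Let $X\in W^{k,q}_{loc}$ and $H=h_p$. Define the seminorm
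\[ \osc(X,B)=\inf_{\deg P<k}\|X-P\|_{p,B}, \]
where $P=0$ if $k=0$. Under \eqref{eq:emb}, the Sobolev--Poincar\'e inequality (H\"older's inequality if $k=0$) reads
\begin{equation}\label{eq:SP}
\osc(X,B)\le C\,r_B^{\,k-d/q}\,\|\nabla^kX\|_{L^q(B)} .
\end{equation}
We also use the following standard fact, which goes back to Campanato.

\begin{lem}\label{lem:camp}
If $h<k$ and $\osc(X,B(x,r))=O(r^h)$, then $h_p(x)\ge h$.
\end{lem}

\pf For $k=0$ this is the definition. Otherwise, take a non-integer $\alpha<h$, put $B_j=B(x,2^{-j})$, and choose $P_j$ of degree less than $k$ with $\|X-P_j\|_{p,B_j}\le C2^{-j\alpha}$. By equivalence of norms on polynomials, the coefficient of $(y-x)^\gamma$ in $P_{j+1}-P_j$ is $O(2^{-j(\alpha-|\gamma|)})$. So the coefficients of $P_j$ with $|\gamma|<\alpha$ converge, at this rate, to those of a polynomial $P$ of degree less than $\alpha$. The coefficients with $|\gamma|>\alpha$ are $O(2^{j(|\gamma|-\alpha)})$. Thus $\sup_{B_j}|P_j-P|=O(2^{-j\alpha})$, and $X\in T^p_\alpha(x)$. \qed

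Together with \eqref{eq:SP}, the lemma gives $h_p\ge h_*$.

\head{Condition \eqref{eq:F}.}
Let $F_{\alpha,n}$ be the set of points $x$ for which some polynomial $P$, with degree and coefficients bounded by $n$, satisfies $\|X-P\|_{p,B(x,r)}\le nr^\alpha$ for all $r\le1/n$. This set is closed. Indeed, if $x_j\to x$ in it, the corresponding polynomials converge along a subsequence. For $r'<r$ we have $B(x,r')\subset B(x_j,r)$ when $j$ is large, so we can pass to the limit and then let $r'\uparrow r$. Finally, $\{H>h\}$ is the union of the $F_{\alpha,n}$ over all $n$ and all rational $\alpha>h$.

\head{The covers.}
Let $h\in(h_*,k)$, let $E\subset\{H<h\}$ be bounded, and let $M\ge1$. By Lemma~\ref{lem:camp}, each point of $E$ is the center of a ball $B$ with $r_B\le1$ and
\begin{equation}\label{eq:heavy}
\osc(X,B)\ge Mr_B^h .
\end{equation}
Vitali's lemma gives disjoint such balls $B_i$, of radii $r_i$, with $E\subset\bigcup5B_i$. By \eqref{eq:SP} and \eqref{eq:heavy},
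\[ \sum_i r_i^{a(h)}\le CM^{-q}\int_{E+B(0,1)}|\nabla^kX|^q , \]
which is as small as we wish when $M$ is large.

It remains to check sparseness. Let $x\in\RR^d$ and $\alpha<H(x)$, and choose $P$ with $\|X-P\|_{p,B(x,r)}=O(r^\alpha)$. Taylor's formula gives $\osc(P,B)\le C_Pr_B^k$ for all balls $B\subset B(x,1)$. Since $h<k$, when $r$ is small every $B_i\subset B(x,r)$ satisfies
\[ \|X-P\|_{p,B_i}\ge r_i^h-C_Pr_i^k\ge r_i^h/2 . \]
The $B_i$ are disjoint. So, for the family $(5B_i)$,
\[ L_h(x,r)\le C\|X-P\|_{p,B(x,r)}=O(r^\alpha). \]
This proves (b). \qed

\section{Proof of Theorem~\ref{th:sob}: construction of a function with prescribed exponent}\label{app:suf}

Assume (c). Let $\mathcal R$ be the set of rationals $h>h_*$ different from $0$ and $k$. If $h>k$, then $a(h)>d$, and finite covers show that every bounded set is $h$-negligible. Hence, for every $h\in\mathcal R$, the set $\{H<h\}$ is a countable union of bounded $h$-negligible sets, which we call its \emph{pieces}.

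Dyadic cubes are half-open, and $\ell(Q)$ is the side of $Q$. For a family of cubes, $L_h$ and sparseness are defined with $\ell(Q)$ in place of $r_B$. Note that if $h_*<h<0$, then $p<\infty$ and
\begin{equation}\label{eq:ab}
0<a(h)\le d+ph<d .
\end{equation}
Indeed, the middle inequality is affine in $h$ and holds at $h=h_*$ and at $h=0$.

\subsection*{Step 1: Regularization of the covers}

\begin{lem}\label{lem:cubes}
Let $h\in\mathcal R$, let $E$ be $h$-negligible, and let $\delta>0$. Then $E$ is covered by a family $\cQ$ of disjoint dyadic cubes, each meeting $E$, such that:
\begin{enumerate}
\item $\sum_{Q\in\cQ}\ell(Q)^{a(h)}\le\delta$;
\item $\cQ$ is sparse at every point of $\RR^d$;
\item if $h<0$, then $\sum_{Q\in\cQ,\,Q\subset R}\ell(Q)^{d+ph}\le\ell(R)^{d+ph}$ for every dyadic cube $R$.
\end{enumerate}
\end{lem}

\pf Take a cover $\cB$ as in the definition, with $\ep$ small. Only finitely many of its balls exceed any given radius, so each is contained in a maximal one. Keep only the maximal balls. If $x$ is covered, then $B(x,r)$ contains none of them when $r$ is small. So the family is now sparse everywhere.

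Replace each ball $B$ by the at most $2^d$ dyadic cubes of side in $[2r_B,4r_B)$ that meet $B\cap E$. If such a cube lies in $B(x,r)$, then $B\subset B(x,3r)$. The resulting family $\cQ_0$ therefore satisfies 1 and 2, provided $\ep$ is small enough. If $h>0$, its maximal cubes form the required family.

Let $h<0$, and put $a=a(h)$ and $b=d+ph$. Call a dyadic cube $R$ \emph{full} if
\[ \ell(R)^b\le\sum_{Q\in\cQ_0,\,Q\subset R}\ell(Q)^b . \]
The cubes of $\cQ_0$ are full. By \eqref{eq:ab}, a full cube also satisfies this inequality with $a$ in place of $b$. In particular, full cubes have bounded size. Let $\cQ$ be the family of maximal full cubes. It covers $E$, and the two inequalities transfer properties 1 and 2 from $\cQ_0$ to $\cQ$.

Property 3 is trivial unless $R$ strictly contains a cube of $\cQ$. In that case $R$ is not full, and the sum in 3 is at most $\sum_{Q\in\cQ_0,\,Q\subset R}\ell(Q)^b<\ell(R)^b$. \qed

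\subsection*{Step 2: Separation of the levels}

As in the H\"older case \cite{Jaf95,DLM98}, the topological condition serves to keep singularities away from more regular points.

\begin{lem}\label{lem:blocks}
There is a sequence $(h_i,E_i,\eta_i)_{i\ge1}$, where $h_i\in\mathcal R$, $E_i$ is bounded and $h_i$-negligible, and $0<\eta_i<1$, with the following properties.
\begin{enumerate}
\item If $h\in\mathcal R$ and $H(x)<h$, then there are infinitely many $i$ with $h_i=h$ and $x\in E_i$.
\item If $\alpha<H(x)$, then $\dist(x,E_i)\ge\eta_i$ for all but finitely many of the indices $i$ with $h_i\le\alpha$.
\end{enumerate}
\end{lem}

\pf By \eqref{eq:F}, there are rationals $\beta_m$ and closed sets $F_m\subset\{H>\beta_m\}$ with the following property: whenever $\alpha<H(x)$, some $m$ satisfies $x\in F_m$ and $\beta_m>\alpha$.

List the pairs $(g,A)$, where $g\in\mathcal R$ and $A$ is a (possibly empty) piece of $\{H<g\}$, in a sequence $(g_j,A_j)$ in which each pair appears infinitely often. The set
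\[ Z_j=\bigcup\{F_m:\ m\le j,\ \beta_m\ge g_j\} \]
is closed and disjoint from $A_j$. So $A_j$ is the union over $n\ge1$ of the sets
\[ A_{j,n}=\{y\in A_j:\ 2^{-n}<\min(1,\dist(y,Z_j))\le2^{-n+1}\}, \]
with the convention $\dist(y,\emptyset)=+\infty$. Enumerate the triples $(g_j,A_{j,n},2^{-n})$ as $(h_i,E_i,\eta_i)$. Property 1 is immediate.

For property 2, choose $m$ with $x\in F_m$ and $\beta_m>\alpha$. If $x\in Z_j$, then $\dist(x,A_{j,n})\ge2^{-n}$ for all $n$. This applies to every $j\ge m$ with $g_j\le\alpha$. Only finitely many $j$ with $g_j\le\alpha$ and $x\notin Z_j$ remain. For each of them and all large $n$, either $A_{j,n}$ is empty or
\[ \dist(x,A_{j,n})\ge\dist(x,Z_j)-2^{-n+1}\ge2^{-n}. \]
This proves property 2. \qed

\subsection*{Step 3: Definition of $X$}

Put $M_i=(d+1)i$. Choose nonnegative, nonzero functions $\varphi_{i,1},\dots,\varphi_{i,M_i}\in C_c^\infty((0,1)^d)$ with disjoint supports, whose derivatives of orders $0,\dots,i+k$ are bounded by $2^{-i}$. For $t\in\RR^{M_i}$, let $\varphi_{i,t}=\sum_mt_m\varphi_{i,m}$. For a cube $Q$, define the seminorm
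\[ \omega_i(u,Q)=\inf_{\deg P\le i}\ \frac1{|Q|}\int_Q|u-P| . \]
A nonzero $\varphi_{i,t}$ is not a polynomial on the unit cube. So there is $\kappa_i>0$ such that
\begin{equation}\label{eq:kappa}
\omega_i(\varphi_{i,t},[0,1)^d)\ge\kappa_i\max_m|t_m|\qquad(t\in\RR^{M_i}).
\end{equation}

Let $\cQ_i$ be given by Lemma~\ref{lem:cubes} for $h_i$, $E_i$ and a number $\delta_i\le1$. For each $i$ and each $Q\in\cQ_i$, with lower corner $x_Q$, take a parameter $t_{i,Q}\in[0,1]^{M_i}$. Set
\[ X_i(y)=\sum_{Q\in\cQ_i}\ell(Q)^{h_i}\,\varphi_{i,t_{i,Q}}\Big(\frac{y-x_Q}{\ell(Q)}\Big),\qquad X=\sum_{i\ge1}X_i . \]
Take $\delta_i$ so small that, whatever the parameters,
\begin{align}
&\ell(Q)\le2^{-i}\quad\mbox{and}\quad\sqrt d\,\ell(Q)\le\eta_i/2\qquad(Q\in\cQ_i),\label{eq:c1}\\
&\|X_i\|_{L^p(\RR^d)}\le2^{-i}(\eta_i/2)^i,\label{eq:c2}\\
&\sum_{Q\in\cQ_i}\big(2\ell(Q)^{1/i}/\kappa_i\big)^{M_i}\le2^{-i-1}.\label{eq:c3}
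\end{align}
This is possible for the following reasons. The sides are at most $\lambda_i=\delta_i^{1/a(h_i)}$, and the cubes are disjoint and lie in a fixed bounded neighborhood of $E_i$. This gives \eqref{eq:c1}. It also gives \eqref{eq:c3}, since $\sum\ell(Q)^{d+1}\le C_i\lambda_i$. For \eqref{eq:c2}, use $X_i\le\lambda_i^{h_i}$ if $h_i>0$. If $h_i<0$, use $\int X_i^p\le\sum\ell(Q)^{d+ph_i}\le\delta_i$, which follows from \eqref{eq:ab}.

The terms of $X_i$ have disjoint supports, so
\[ \|X_i\|_{W^{k,q}}^q\le C2^{-iq}\sum_{Q\in\cQ_i}\ell(Q)^{a(h_i)}\le C2^{-iq}. \]
Thus the series defining $X$ converges in $W^{k,q}(\RR^d)$ and in $L^p(\RR^d)$, uniformly in the parameters, and $X\ge0$.

\subsection*{Step 4: Regularity at every point}

We show that $h_p\ge H$ for any choice of the parameters. Fix $x$ and a non-integer $\alpha<H(x)$. We split the indices into three groups and show that each group contributes an element of $T^p_\alpha(x)$. Below, $r\le1$.

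\head{Indices with $h_i>\alpha$.}
Suppose first that $\alpha>0$. The term of $X_i$ attached to $Q$ has norm at most $c_i\ell(Q)^{h_i-\alpha}$ in the H\"older space $C^\alpha(\RR^d)$, with $c_i\le C2^{-i}$ when $i\ge\alpha+1$. The supports are disjoint and the sides tend to $0$. Hence the series for $X_i$ converges in $C^\alpha$, with norm at most $2c_i$. The sum over this group belongs to $C^\alpha(\RR^d)$.

Suppose now that $\alpha<0$. If $h_i>0$, then $X_i\le2^{-i}$. Let $\alpha<h_i<0$. On the cubes with $\ell(Q)>r$, we have $X_i\le2^{-i}r^{h_i}$. The cubes with $\ell(Q)\le r$ that meet $B(x,r)$ lie in at most $3^d$ dyadic cubes of side in $[r,2r)$. By property 3 of Lemma~\ref{lem:cubes}, they contribute at most $C2^{-ip}r^{d+ph_i}$ to $\int_{B(x,r)}X_i^p$. In all cases
\[ \|X_i\|_{p,B(x,r)}\le C2^{-i}r^\alpha, \]
with $C$ independent of $i$, and we can sum over the group.

\head{Indices with $h_i\le\alpha$, $\dist(x,E_i)\ge\eta_i$ and $i\ge\alpha+d$.}
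By \eqref{eq:c1}, $X_i$ vanishes on $B(x,\eta_i/2)$. For $r\ge\eta_i/2$, \eqref{eq:c2} gives
\[ \|X_i\|_{p,B(x,r)}\le C2^{-i}r^{i-d/p}\le C2^{-i}r^\alpha . \]
Again we can sum over the group.

\head{Remaining indices.}
By Lemma~\ref{lem:blocks}, there are finitely many. Fix one of them, so that $h_i\le\alpha$, and choose $\alpha'\in(\alpha,H(x))$. By sparseness, the family $\cQ_i$ satisfies $L_{h_i}(x,r)=O(r^{\alpha'})$. Put $c=2+\sqrt d$.

A cube $Q\in\cQ_i$ with $\dist(x,Q)\le\ell(Q)$ lies in $B(x,c\ell(Q))$. If it is small, it therefore satisfies $\ell(Q)^{h_i}\le C\ell(Q)^{\alpha'}$. Since $h_i<\alpha'$, the sides of these cubes are bounded below. So there are finitely many of them, and they contribute a $C^\infty$ function to $X_i$.

Every other cube that meets $B(x,r)$ has $\ell(Q)<r$, and lies in $B(x,cr)$. Their contribution has norm $\|\cdot\|_{p,B(x,r)}$ at most $CL_{h_i}(x,cr)=O(r^{\alpha'})$. Hence $X_i\in T^p_\alpha(x)$.

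\medskip
It follows that $X\in T^p_\alpha(x)$, and so $h_p(x)\ge H(x)$.

\subsection*{Step 5: Irregularity at every point}

It remains to choose the parameters so that different levels do not cancel. We use many independent amplitudes in each cube, a device familiar from prevalence arguments such as \cite{FJ06}.

Let the $t_{i,Q}$ be independent and uniformly distributed on $[0,1]^{M_i}$. Fix $(i,Q)$ and freeze all the other parameters. Suppose that two values $t,t'$ of $t_{i,Q}$ both give
\[ \omega_i(X,Q)<\ell(Q)^{h_i+1/i}. \]
The triangle inequality and \eqref{eq:kappa} then yield $\max_m|t_m-t'_m|\le2\ell(Q)^{1/i}/\kappa_i$. So this event has probability at most $(2\ell(Q)^{1/i}/\kappa_i)^{M_i}$. By \eqref{eq:c3}, these probabilities add up to at most $1/2$. We can therefore fix the parameters so that
\begin{equation}\label{eq:irr}
\omega_i(X,Q)\ge\ell(Q)^{h_i+1/i}\qquad\mbox{for all } i \mbox{ and all } Q\in\cQ_i .
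\end{equation}

Let $h\in\mathcal R$ with $H(x)<h$, and suppose that $X\in T^1_\alpha(x)$, with polynomial $P$. By Lemma~\ref{lem:blocks}, there are infinitely many $i$ with $h_i=h$ such that $x$ lies in a cube $Q\in\cQ_i$. The sides of these cubes tend to $0$ by \eqref{eq:c1}. For large $i$ we have $i\ge\deg P$, and \eqref{eq:irr} gives
\[ \ell(Q)^{h+1/i}\le C\|X-P\|_{1,B(x,c\ell(Q))}\le C\ell(Q)^\alpha . \]
Hence $\alpha\le h$. Letting $h$ decrease to $H(x)$, we get $h_1(x)\le H(x)$. With Step 4,
\[ H\le h_p\le h_{p'}\le h_1\le H\qquad(1\le p'\le p). \]
This completes the proof of Theorems~\ref{th:main} and~\ref{th:sob}. \qed

\section{Proofs of Theorem~\ref{th:ivt} and Proposition~\ref{prop:gap}}\label{app:ivt}

Both results rest on a geometric fact: a dense cover must crowd around some point that it misses. The point is obtained by a nested construction, as in \cite{BS14}.

\begin{lem}\label{lem:crowd}
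Let $K$ be closed, let $\Omega$ be a ball, and let $\cB$ be a family of balls whose union contains a dense subset of $K\cap\Omega$. Suppose that some $x_0\in K\cap\Omega$ lies in none of the balls $2B$, $B\in\cB$. Then there are a point $x\in K\cap\Omega$ lying in no ball of $\cB$, points $y_n\in K$, and radii $\sigma_n\to0$, such that
\begin{equation}\label{eq:crowd}
K\cap B(y_n,\sigma_n)\subset\bigcup\big\{4B:\ B\in\cB,\ B\subset B(x,6\sigma_n)\big\}.
\end{equation}
\end{lem}

\pf Put $t_n=1+2^{-n}$ and $\Phi_n=K\setminus\bigcup_{B\in\cB}t_nB$. These closed sets increase with $n$, and $x_0\in\Phi_0$.

Suppose that $x_n\in\Phi_n\cap\Omega$ and $\sigma_0,\dots,\sigma_{n-1}$ have been constructed. Let
\[ \eta=4^{-n-2}\min\big(1,\dist(x_0,\Omega^c),\sigma_0,\dots,\sigma_{n-1}\big). \]
Choose a point $y_n\in K$ covered by $\cB$, with $|y_n-x_n|<\eta$. Let $x_{n+1}$ be a point of $\Phi_{n+1}$ nearest to $y_n$, and put $\delta=|y_n-x_{n+1}|$. Then $0<\delta<\eta$.

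The set $K\cap B(y_n,\delta)$ misses $\Phi_{n+1}$. So it is covered by those balls $t_{n+1}B$ that meet $B(y_n,\delta)$. For each of them, $x_n\notin t_nB$ gives $t_nr_B\le2\eta+t_{n+1}r_B$, that is, $r_B\le2^{n+2}\eta$.

If all these balls $B$ have $r_B<\delta$, select them all and put $\sigma_n=\delta$. Otherwise, select a single one with $r_B\ge\delta$ and put $\sigma_n=r_B$. In both cases, a selected ball has radius at most $\sigma_n$, and its center is within $3\sigma_n$ of $y_n$. It therefore lies in $B(x_{n+1},5\sigma_n)$. In both cases, the selected balls dilated by $4$ cover $K\cap B(y_n,\sigma_n)$.

We have $\sigma_n\le2^{n+2}\eta\le2^{-n-2}$ and $|x_{n+1}-x_n|<2\eta$. By the choice of $\eta$, the sequence $(x_n)$ stays in $\Omega$ and converges to a point $x\in K\cap\Omega$ with $|x-x_{n+1}|\le\sigma_n$ for all $n$. This gives \eqref{eq:crowd}. The union of $\cB$ is open and contains no $x_n$, so it does not contain $x$. \qed

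\head{Proof of Theorem~\ref{th:ivt}.}
Put $a=d+ph$. By \eqref{eq:thick}, $\cH^a_\infty(K\cap\Omega)>0$. Theorem~\ref{th:main}(b) gives a cover $\cB$ of $\{h_p<h\}\cap\Omega$, sparse at the points it misses, with
\[ \sum_{B\in\cB}(2r_B)^a<\cH^a_\infty(K\cap\Omega). \]
The balls $2B$ cannot cover $K\cap\Omega$, so Lemma~\ref{lem:crowd} applies. The point $x\in K\cap\Omega$ that it provides is not covered. Hence $h_p(x)\ge h$, and $\cB$ is sparse at $x$. On the other hand, \eqref{eq:thick} and \eqref{eq:crowd} give, for large $n$,
\[ c\,\sigma_n^{d+ph'}\le4^a(6\sigma_n)^d\,L_h(x,6\sigma_n)^p . \]
This is compatible with sparseness only if $h_p(x)\le h'$.

For the last assertion, comparison of volumes gives $\cH^a_\infty(B(y,r))\ge r^a$ when $0<a\le d$. So we can take $K=\RR^d$, apply the above at any level in $[h,0)$, and let $\Omega$ be any smaller ball. \qed

\head{Proof of Proposition~\ref{prop:gap}.}
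Put $a=a(h)\in(0,d)$. Theorem~\ref{th:sob}(b), with $p=\infty$, gives a cover $\cB$ of $\{h_\infty<h\}\cap\Omega$, sparse at the points it misses, with $\sum(2r_B)^a<\min(1,\cH^a_\infty(\Omega))$. Apply Lemma~\ref{lem:crowd} with $K=\RR^d$. As before, $h_\infty(x)\ge h$ and $\cB$ is sparse at $x$.

Let $R_n$ be the largest radius of a ball of $\cB$ contained in $B(x,6\sigma_n)$. Comparing volumes in \eqref{eq:crowd},
\[ \sigma_n^d\le4^dR_n^{d-a}\sum_{B\in\cB}r_B^a\le4^dR_n^{d-a}. \]
Hence $L_h(x,6\sigma_n)=R_n^h\ge c\,\sigma_n^{dh/(d-a)}$ for some $c>0$. Since $d-a=q(k-h)$, sparseness gives the upper bound. \qed

\section{Proof of Proposition~\ref{prop:comb}}\label{app:comb}

\noindent{\bf Sufficiency.}\quad
Assume that $t\psi(t)$ is nondecreasing. Let $h\in(-1/p,0)$ and $a=1+ph$. If $a\le\psi(1)$, then $\{H_\psi<h\}$ is empty. Otherwise $a=\psi(t)$ for some $t\in(0,1)$, and $\{H_\psi<h\}=\{\theta>t\}$.

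Let $I=[-R,R]$, with $R$ a positive integer. The set $\{\theta>t\}\cap I$ is covered by the intervals $B(z,\rho_n^t)$ with $z\in I\cap\delta_n\ZZ$ and $n\ge N$. Fix a small $\eta>0$. For large $m$, the sum of $r_B^a$ over the generations $n\ge m$ is at most
\[ C\sum_{n\ge m}\delta_n^{-1}\rho_n^{ta}\le\rho_m^{ta-\eta}. \]
In particular, \eqref{eq:small} holds when $N$ is large.

Sparseness is trivial at points outside $I$. Let $x\in I$ be uncovered, so that $s=\theta(x)\le t$. For large $n$, we have $\dist(x,\delta_n\ZZ)\ge\rho_n^{s+\eta}$. So, when $r$ is small, $B(x,r)$ only contains intervals from generations with $\rho_n^{s+\eta}\le r$. Therefore
\[ \sum_{B\subset B(x,r)}r_B^a\le r^{(ta-\eta)/(s+\eta)} . \]
As $\eta\to0$, the exponent tends to $t\psi(t)/s\ge\psi(s)=1+pH_\psi(x)$, or to $+\infty$ if $s=0$. The cover is sparse at $x$, and Theorem~\ref{th:main} applies.

\head{Necessity.}
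If monotonicity fails, continuity gives rationals $0<s<t<1$ and a number $a$ with
\[ \psi(t)<a<at/s<\psi(s). \]
Take $N$ so large that, for $n\ge N$, the numbers $\rho_n^s$ and $\rho_n^t$ are powers of $2$ and $4\delta_{n+1}\le\rho_n^t$, and so that $\sum_{n\ge N}2\rho_n^s/\delta_n\le1/2$. Let $K_{N-1}=\RR$ and
\[ K_n=\{x\in K_{n-1}:\ \dist(x,\delta_n\ZZ)\notin(\rho_n^t,\rho_n^s)\},\qquad K=\bigcap_{n\ge N}K_n . \]
On the closed set $K$, either $\theta\ge t$ or $\theta\le s$. So $1+pH_\psi=\psi(\theta)$ takes no value in $[a,at/s]$ on $K$. We show that this contradicts Theorem~\ref{th:ivt}.

Call $n$-cell an interval $[z,z+\delta_n]$ with $z\in\delta_n\ZZ$. In each $n$-cell of $K_{n-1}$, the set $K_n$ consists of two end intervals of length $\rho_n^t$ and a middle interval of length at least $\delta_n/2$. By induction, $K_n$ is a union of $(n+1)$-cells. The set $K$ fills at least half of each of these cells and contains their endpoints, at which $\theta=1$. In particular, $\{\psi(\theta)<a\}\cap K$ is dense in $K$.

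Let $y\in K$ and $r<8\delta_N$, and choose $n\ge N$ with $8\delta_{n+1}\le r<8\delta_n$. If $y$ lies in an end interval of $K_n$ and $r\le2\rho_n^s$, then $K_n\cap B(y,r)$ contains an interval of length $\min(r,\rho_n^t)\ge(r/2)^{t/s}$. In all other cases, it contains a part of a middle interval of length $\min(r/2,\delta_n/2)\ge r/16$. In each case the length is at least $4\delta_{n+1}$, so whole $(n+1)$-cells fill at least half of the interval. Thus $|K\cap B(y,r)|\ge c\,r^{t/s}$ for some $c>0$. Since $a<1$,
\[ \cH^a_\infty(K\cap B(y,r))\ge\big(|K\cap B(y,r)|/2\big)^a\ge c'r^{at/s}. \]
If $H_\psi$ were a $p$-exponent, Theorem~\ref{th:ivt} with $1+ph=a$ and $1+ph'=at/s$ would give a point of $K$ with $a\le\psi(\theta)\le at/s$. This is impossible. \qed

\end{document}
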